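\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{thm:initial}}
\newtheorem*{thmB}{Theorem~\ref{thm:extension}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cns}[equation]{Construction}
\newtheorem{conv}[equation]{Convention}
\newtheorem{exa}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
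\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\CoSy}{\mathrm{CoSy}}
\newcommand{\PB}{\mathrm{PB}^{\mathrm{cons}}_{\PP^1}}
\newcommand{\PBpr}{\mathrm{PB}^{\mathrm{cons,pr}}_{\PP^1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Two Axioms for the Universal Six-Functor Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Stable motivic homotopy theory is shown to be initial among all pointed cocomplete pullback formalisms in which the pointed projective line is invertible and equivalences are detected on strata. These two axioms imply $\A^1$-homotopy invariance, stability, Nisnevich descent, and localization on smooth schemes.
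\end{abstract}

\section{Introduction}

\paragraph{Voevodsky's axioms}
A theory of sheaves assigns to each scheme $X$ a symmetric monoidal $\infty$-category $C(X)$, and to each morphism $f$ a pullback functor $f^*$. By work of Voevodsky, Ayoub~\cite{Ayoub} and Cisinski--D\'eglise~\cite{CD}, a short list of axioms is enough to produce Grothendieck's six operations from these data.

One part of the list is formal. It asks for certain adjoints, above all for a left adjoint $p_\sharp$ to the pullback along a smooth morphism $p$, subject to base change and a projection formula. A theory with such left adjoints is called a \emph{pullback formalism}. The other part is geometric:
\begin{itemize}
\item each $C(X)$ is a stable $\infty$-category;
\item (localization) sheaves on a closed subscheme $Z\subseteq X$ are the same as sheaves on $X$ which vanish on $X\setminus Z$;
\item (homotopy invariance) the affine line is contractible;
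\item ($\mathrm{T}$-stability) the Thom object $\mathrm{T}=\A^1/\Gm$ is invertible.
\end{itemize}
A theory satisfying all the axioms is a \emph{coefficient system}. Drew and Gallauer proved that, over a noetherian finite-dimensional base, Morel--Voevodsky's stable $\A^1$-homotopy theory $\SH$ is the initial cocomplete coefficient system~\cite[Theorem~7.14]{DG}.

Their theorem has since been lifted to functors on correspondences by Dauser and Kuijper~\cite{DK}, extended to algebraic and complex analytic stacks by Magen~\cite{Magen1,Magen2}, and categorified by Aoki~\cite{Aoki}. In each of these results the contractibility of the affine line is a hypothesis. It is a real restriction: the motivic spectra $\mathrm{MS}$ of Annala, Hoyois and Iwasa~\cite{AHI} are not $\A^1$-invariant, and Zhang has recently equipped them with six operations~\cite{Zhang}. Huang~\cite{Huang} recovers $\SH$ from $\mathrm{MS}$ by inverting $\mathrm{T}$. In that description homotopy invariance is a consequence, but one imposes stability, Nisnevich descent, blow-up excision, and the invertibility of both $(\PP^1,\infty)$ and $\mathrm{T}$.

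\paragraph{Universality}
We show that most of the geometric part of the list can be deleted. Let $B$ be a quasi-compact quasi-separated scheme, and let $C$ be a pointed cocomplete pullback formalism on the category $\Sch_B$ of finitely presented $B$-schemes. Consider the following conditions.
\begin{description}
\item[Conservativity.] We have $C(\emptyset)=0$, and a morphism in $C(X)$ is an equivalence as soon as its restrictions to a closed subscheme and to the open complement are equivalences.
\item[$\PP^1$-stability.] The object of $C(B)$ defined by $(\PP^1,\infty)$ is invertible.
\end{description}
Let $\PB(\Sch_B)$ be the $\infty$-category of those $C$ which satisfy both. We do not assume that $C(X)$ is stable, that pushforwards exist, or that $C$ satisfies descent, excision or any form of homotopy invariance.

\begin{thmA}
$\SH$ is an initial object of $\PB(\Sch_B)$.
\end{thmA}

Cocomplete coefficient systems form a full subcategory of $\PB(\Sch_B)$, so this contains the theorem of Drew and Gallauer. The tensor product can be dropped too: among theories without one that satisfy the two axioms, $\SH$ is free on one generator (Theorem~\ref{thm:free}).

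One may then hope that the two axioms imply all the others. Taken literally this is false, because localization can fail along subschemes which are not smooth (Example~\ref{exa:singular}). For presentable theories this is the only obstruction, and there is a unique way of removing it without changing the theory on the category $\Sm_B$ of smooth $B$-schemes. The two axioms make sense on $\Sm_B$, where conservativity is required for \'etale neighbourhoods of closed subschemes as well (Definition~\ref{defn:axioms}).

\begin{thmB}
Restriction to smooth $B$-schemes is an equivalence from presentable coefficient systems over $B$ to presentable, conservative, $\PP^1$-stable pullback formalisms on $\Sm_B$.
\end{thmB}

Over a field of characteristic zero, it was known that a presentable coefficient system is determined by its restriction to smooth schemes; see~\cite[\S\,2]{Gallauer}. Our argument uses no resolution of singularities, and it identifies the restrictions that occur.

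Neither axiom can be omitted from Theorem~\ref{thm:initial}, and $(\PP^1,\infty)$ cannot be replaced by $\mathrm{T}$. Without cocompleteness, the two axioms do not imply homotopy invariance. Counterexamples are collected in Section~\ref{sec:sharp}.

\paragraph{Outline}
After setting up the framework in Section~\ref{sec:formalisms}, we prove homotopy invariance in Section~\ref{sec:homotopy}. This is the main step. Let $N$ be the reduced homology of the affine line and let $D=\{0,\infty\}\subset\PP^1$. The colimit of the total spaces of the line bundles $\cO(nD)$ is an affine line over $\Gm$ and a point over $D$. Conservativity turns this observation into a family of endomorphisms of $N$, parametrized by $\PP^1$, which is invertible over $\Gm$ and zero over $D$. When $(\PP^1,\infty)$ is invertible, an argument of Eckmann--Hilton type shows that only the zero object admits such a family.

Section~\ref{sec:localization} deduces localization for smooth pairs, and Section~\ref{sec:extension} extends a theory from smooth schemes to all schemes. In Section~\ref{sec:SH} we combine the results of Sections~\ref{sec:formalisms} and~\ref{sec:homotopy} with the general universal property~\cite[Theorem~7.3]{DG}. Two categorical arguments are deferred to the appendix.

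Several ingredients have classical models. Colimits along the rescaling $x\mapsto tx$ of the affine line appear in Vorst's work on the $K$-theory of polynomial rings~\cite{Vorst}. That inverting $\PP^1$ creates homotopies was discovered, in the presence of blow-up excision, in~\cite[Theorem~4.1]{AHI}; compare also~\cite[\S\,4]{Huang}. The linear contraction used in Section~\ref{sec:localization} is the one behind the localization theorem of Morel and Voevodsky~\cite{MV}. Section~\ref{sec:extension} imitates the definition of $\mathcal{D}$-modules on singular varieties through Kashiwara's lemma.

\paragraph{Notation and conventions}
We use the language of~\cite{HTT,HA} and the size conventions of~\cite{DG}; colimits are small. All schemes are quasi-compact and quasi-separated. Smooth morphisms, and open or closed subschemes, are understood to be finitely presented. We write $\Sm_X\subseteq\Sch_X$ for the categories of smooth and of finitely presented $X$-schemes. The projection $\A^1_X\to X$ is always denoted by $\pi$. A Nisnevich square over $X$ is the Cartesian square formed by an open immersion $X\setminus Z\to X$ and an \'etale morphism $V\to X$ which is an isomorphism over the closed subscheme $Z$.

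\section{Conservative formalisms}
\label{sec:formalisms}

This section introduces the two axioms and derives Nisnevich descent from the first of them.

\begin{conv}
\label{conv:S}
The following are fixed from now on:
\begin{itemize}
\item $B$, a scheme;
\item $S\subseteq\Sch_B$, a full subcategory which contains $B$, and which contains every smooth $X$-scheme whenever it contains $X$.
\end{itemize}
The cases of interest are $S=\Sch_B$ and $S=\Sm_B$. For $X\in S$, the subcategory $S_{/X}\subseteq\Sch_X$ satisfies the same hypothesis with $X$ in place of $B$.
\end{conv}

\subsection{Plain formalisms}

\begin{defn}
A \emph{plain formalism} over $S$ is a functor $C$ from $S\op$ to pointed cocomplete $\infty$-categories and colimit-preserving functors, such that:
\begin{enumerate}[(1)]
\item for each smooth morphism $p$ in $S$, the functor $p^*$ has a left adjoint $p_\sharp$;
\item these left adjoints satisfy base change along all morphisms of $S$.
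\end{enumerate}
A \emph{morphism} of plain formalisms is a natural transformation $\phi$ whose components preserve colimits and for which the exchange transformations $p_\sharp\phi\to\phi p_\sharp$ are invertible. The morphisms from $C$ to $C'$ span a full subcategory $\Fun^\sharp(C,C')$ of the $\infty$-category of natural transformations.

A \emph{pullback formalism} is a plain formalism together with a lift to symmetric monoidal $\infty$-categories, such that the tensor products preserve colimits in each variable and each $p_\sharp$ satisfies the projection formula. Morphisms of pullback formalisms are symmetric monoidal. A formalism is \emph{presentable}, or \emph{stable}, if all its values are.
\end{defn}

Thus our pullback formalisms are the pointed cocomplete ones of~\cite[Definitions~2.11, 4.1 and~6.1]{DG}.

\begin{exa}
Let $\cP(X)$ be the $\infty$-category of presheaves of pointed spaces on $\Sm_X$, with the smash product and its unit $S^0$. This is a pullback formalism~\cite[Theorem~7.3]{DG}. A smooth $X$-scheme $V$ with a section $v$ defines an object $(V,v)=\cofib(v\colon S^0\to V_+)$ of $\cP(X)$. On such objects, $f^*$ is given by base change of schemes.
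\end{exa}

The next statement is a form of parametrized free cocompletion~\cite[Theorem~7.1.13]{MW}. A direct proof is given in Appendix~\ref{app:free}.

\begin{prop}
\label{prop:free}
For every plain formalism $C$, evaluation at $S^0\in\cP(B)$ is an equivalence $\Fun^\sharp(\cP,C)\to C(B)$.
\end{prop}

\begin{cns}
Let $X\in S$ and $M\in C(X)$. Applying Proposition~\ref{prop:free} over $S_{/X}$, we obtain a morphism $F\mapsto F\odot M$ from $\cP$ to $C$ over $S_{/X}$. It depends functorially on $M$ and satisfies $S^0\odot M\simeq M$.

Explicitly, $F\odot M\in C(Y)$ is defined for $Y\in S_{/X}$ and $F\in\cP(Y)$, and in the variable $F$ it commutes with colimits, with pullbacks and with the functors $p_\sharp$. For a smooth morphism $p\colon V\to X$ we have $V_+\odot M\simeq p_\sharp p^*M$, and $V_+\to S^0$ induces the counit. If $C$ is a pullback formalism we put $[F]=F\odot\one$. Then $F\odot M\simeq[F]\otimes M$, by the projection formula and Proposition~\ref{prop:free}.
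\end{cns}

\begin{lem}
\label{lem:assoc}
There is an equivalence $(F\wedge G)\odot M\simeq F\odot(G\odot M)$, natural in $F,G\in\cP(X)$ and $M\in C(X)$.
\end{lem}
\begin{proof}
We may assume $X=B$. By the projection formula in $\cP$, both $(-\wedge G)\odot M$ and $-\odot(G\odot M)$ define functors $\cP(B)\times C(B)\to\Fun^\sharp(\cP,C)$. They agree after evaluation at $S^0$, so Proposition~\ref{prop:free} applies.
\end{proof}

\subsection{The two axioms}

We write $L=(\PP^1,\infty)$ for the pointed projective line over any base.

\begin{defn}
\label{defn:axioms}
Let $C$ be a plain formalism over $S$.
\begin{enumerate}[(1)]
\item We call $C$ \emph{conservative} if $C(\emptyset)=0$ and the following holds. Let $X\in S$, let $Z\subseteq X$ be a closed subscheme with complement $j\colon U\to X$, and let $f\colon V\to X$ be a morphism in $S$ through which $Z\to X$ factors. Then $(f^*,j^*)\colon C(X)\to C(V)\times C(U)$ detects equivalences.
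\item We call $C$ \emph{$\PP^1$-stable} if $L\odot-\colon C(X)\to C(X)$ is an equivalence for each $X\in S$.
\end{enumerate}
The conservative $\PP^1$-stable pullback formalisms span a full subcategory $\PB(S)$ of the $\infty$-category of pullback formalisms. The presentable ones among them span $\PBpr(S)$.
\end{defn}

\begin{rmk}
If $S=\Sch_B$, it is enough to take $V=Z$ in~(1), which is the condition of the introduction. A pullback formalism is $\PP^1$-stable if and only if $[L]\in C(B)$ is invertible. Both axioms are preserved by restriction from $S$ to $S_{/X}$, and from $\Sch_B$ to $\Sm_B$.
\end{rmk}

That conservativity implies descent is well known; compare~\cite[Theorem~2.4.3]{Magen1}.

\begin{prop}
\label{prop:descent}
Let $C$ be a conservative plain formalism.
\begin{enumerate}[(a)]
\item $C$ is a Nisnevich sheaf. In particular it takes Nisnevich squares to Cartesian squares.
\item For $M\in C(X)$, the functor $V\mapsto V_+\odot M$ on $\Sm_X$ takes $\emptyset$ to $0$ and Nisnevich squares to pushout squares.
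\end{enumerate}
\end{prop}
\begin{proof}
Let $\{X_1,X_2\}$ be the cover of $X$ given by a Nisnevich square, and consider the augmented cosimplicial $\infty$-category
\[
[n]\longmapsto\prod_{a_0,\dots,a_n}C(X_{a_0}\times_X\dots\times_XX_{a_n}).
\]
The augmentation $C(X)\to C(X_1)\times C(X_2)$ preserves colimits and is conservative. The cofaces $d^0$ have left adjoints, given by finite coproducts of functors $p_\sharp$, and these satisfy the Beck--Chevalley condition by base change. By monadic descent~\cite[Corollary~4.7.5.3]{HA}, the diagram is a limit diagram. These covers and the empty cover of $\emptyset$ are stable under base change and generate the Nisnevich topology. Hence $C$ is a sheaf~\cite[Appendix~C]{Hoyois}, and sheaves take Nisnevich squares to Cartesian squares~\cite[Theorem~3.2.5]{AHW}.

For~(b), note that $\Map(V_+\odot M,N)\simeq\Map_{C(V)}(M|_V,N|_V)$, naturally in $V\in\Sm_X$. By~(a), the right-hand side takes $\emptyset$ to a point and Nisnevich squares to Cartesian squares.
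\end{proof}

\section{Homotopy invariance and stability}
\label{sec:homotopy}

A plain formalism is \emph{$\A^1$-invariant} if $\pi^*\colon C(X)\to C(\A^1_X)$ is fully faithful for each $X\in S$. This section is devoted to the following result.

\begin{thrm}
\label{thm:homotopy}
Every conservative $\PP^1$-stable plain formalism is stable and $\A^1$-invariant.
\end{thrm}

We prove two lemmas first. Each uses only one of the two axioms.

\begin{conv}
In this section, $p\colon\PP^1\to B$ is the projective line, $i\colon D\to\PP^1$ is the union of the sections $0$ and $\infty$, and $j\colon\Gm\to\PP^1$ is its complement. All these schemes lie in $S$. We put $A=(\A^1,0)\in\cP(B)$.
\end{conv}

\begin{lem}
\label{lem:family}
Let $C$ be a conservative plain formalism, let $M\in C(B)$ and put $N=A\odot M$. Then $p^*N$ has an endomorphism $e$ such that $j^*e$ is an equivalence and $i^*e$ is null.
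\end{lem}
\begin{proof}
Let $V_n\in\cP(\PP^1)$ be the total space of the line bundle $\cO(nD)$, pointed by its zero section. Thus $V_0=p^*A$ and $V_0\odot M\simeq p^*N$. The inclusions $\cO(nD)\subseteq\cO((n+1)D)$ give pointed maps $V_n\to V_{n+1}$. Let $V_\infty$ be the colimit of this sequence in $\cP(\PP^1)$, and consider
\begin{equation}
\label{eq:kappa}
\kappa\colon j_\sharp j^*V_0\xrightarrow{\ c\ }V_0\xrightarrow{\ u\ }V_\infty,
\end{equation}
where $c$ is the counit.

Over $\Gm$ the transition maps are isomorphisms, so $j^*u$ is an equivalence. So is $j^*c$, by base change. Over $D$ the transition maps factor through the zero section, so $i^*V_\infty=0$. We also have $i^*(j_\sharp j^*V_0\odot M)=0$, by base change and because $C(\emptyset)=0$. Hence $\kappa\odot M$ becomes an equivalence under both $j^*$ and $i^*$. By conservativity it is an equivalence, and we may set
\[
e=(c\odot M)\circ(\kappa\odot M)^{-1}\circ(u\odot M).
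\]
All three factors are equivalences over $\Gm$. Over $D$, the composite factors through $i^*(V_\infty\odot M)=0$.
\end{proof}

\begin{lem}
\label{lem:rigid}
Let $C$ be a $\PP^1$-stable plain formalism and let $N\in C(B)$. Suppose that $p^*N$ has an endomorphism $e$ whose pullbacks along the sections $0$ and $\infty$ are null, and whose pullback along the section $1$ is an equivalence. Then $N=0$.
\end{lem}
\begin{proof}
We argue in the homotopy category of $C(B)$, on which $\Lambda=L\odot-$ is an autoequivalence. The sections $0$ and $1$ define maps $a,b\colon S^0\to L$. We use the same letters for the induced natural transformations $\id\to\Lambda$.

By adjunction, $e$ corresponds to a map $\chi'\colon\PP^1_+\odot N\simeq p_\sharp p^*N\to N$. Let $x$ be a section of $p$. The map $x\colon S^0\to\PP^1_+$ is the pullback along $x$ of the unit $S^0\to p^*p_\sharp S^0$ in $\cP(\PP^1)$, and the morphism $-\odot N$ preserves this unit. Therefore $\chi'\circ(x\odot N)=x^*e$. Taking $x=\infty$, we see that $\chi'$ factors through a map $\chi\colon\Lambda N\to N$. Taking $x=0$ and $x=1$, we find that
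\begin{equation}
\label{eq:chi}
\chi\circ a_N=0\qquad\text{and}\qquad\chi\circ b_N\text{ is invertible}.
\end{equation}

The symmetry of the smash product shows that $a\wedge L$ and $L\wedge a$ are isomorphic arrows of $\cP(B)$. By Lemma~\ref{lem:assoc}, there are natural automorphisms $\rho$ of $\Lambda$ and $\sigma$ of $\Lambda^2$ such that
\[
a_{\Lambda N}=\sigma_N\circ\Lambda(a_N)\circ\rho_N .
\]
Since $\Lambda^2$ is an equivalence, we have $\sigma_N=\eta_{\Lambda^2N}$ for a natural automorphism $\eta$ of the identity functor. The naturality of $a$ and of $\eta$ now gives
\begin{align*}
a_N\circ\chi&=\Lambda(\chi)\circ a_{\Lambda N}\\
&=\Lambda(\chi)\circ\eta_{\Lambda^2N}\circ\Lambda(a_N)\circ\rho_N\\
&=\eta_{\Lambda N}\circ\Lambda(\chi\circ a_N)\circ\rho_N=0.
\end{align*}
By~\eqref{eq:chi} the map $\chi$ is a split epimorphism, so $a_N=0$. Translation by $1$ is an automorphism of $L$ which carries $a$ to $b$, so $b_N=0$ as well. Thus the automorphism $\chi\circ b_N$ of $N$ is null, and $N=0$.
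\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Replacing $S$ by $S_{/X}$, it suffices to treat $X=B$. By Lemmas~\ref{lem:family} and~\ref{lem:rigid}, we have $A\odot M=0$ for every $M\in C(B)$.

Cover $\PP^1$ by its two standard charts, and point all four schemes in the resulting square by the section $1$. By Proposition~\ref{prop:descent}(b), the functor $-\odot M$ takes this square to a pushout. Both pointed charts are isomorphic to $A$, and $(\PP^1,1)$ is isomorphic to $L$. It follows that $\Lambda\simeq\Sigma\circ G$, where $G=(\Gm,1)\odot-$ and $\Sigma$ is the suspension of $C(B)$. The functor $G$ is the cofiber of a transformation between colimit-preserving functors, so it commutes with $\Sigma$. Hence $\Sigma\circ G$ and $G\circ\Sigma$ are both equivalences, and so is $\Sigma$. Therefore $C(B)$ is stable~\cite[Corollary~1.4.2.27]{HA}.

The zero section induces a map $M\to\pi_\sharp\pi^*M$ with cofiber $A\odot M=0$. By stability this map is an equivalence. It is a section of the counit, so the counit is an equivalence, and $\pi^*$ is fully faithful.
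\end{proof}

\begin{rmk}
Theorem~\ref{thm:homotopy} also applies to theories on derived schemes or algebraic stacks, such as those of~\cite{Magen1,Magen2}. Given such a theory $C'$ and an object $\mathcal{X}$, consider the plain formalism $Y\mapsto C'(\mathcal{X}\times Y)$ over $\Sm_{\Z}$. If it is conservative and $\PP^1$-stable, then $C'(\mathcal{X})$ is stable and $C'(\mathcal{X})\to C'(\mathcal{X}\times\A^1)$ is fully faithful.
\end{rmk}

\section{Localization}
\label{sec:localization}

Conservativity is a weak consequence of the localization axiom. We now show that, together with homotopy invariance, it gives back the full axiom for closed immersions between smooth schemes.

\subsection{Supports}

\begin{defn}
A \emph{pair} $(Y,Z)$ consists of a scheme $Y\in S$ and a closed immersion $Z\to Y$. We do not require $Z$ to lie in $S$. A morphism of pairs $f\colon(Y',Z')\to(Y,Z)$ is a morphism $f\colon Y'\to Y$ which restricts to a morphism $Z'\to Z$. We call $f$ \emph{tight} if $Z'\to Z$ is an isomorphism.
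\end{defn}

\begin{cns}
\label{cns:supports}
Let $C$ be a stable plain formalism which is a Zariski sheaf, and let $(Y,Z)$ be a pair with open complement $j\colon U\to Y$. By base change, $j_\sharp$ is fully faithful. Let $C(Y,Z)$ be the Verdier quotient of $C(Y)$ by the image of $j_\sharp$. The functor
\[
Q=\cofib(j_\sharp j^*\to\id)\colon C(Y)\to\ker(j^*)
\]
is left adjoint to the inclusion, and its kernel is the image of $j_\sharp$. It therefore identifies $C(Y,Z)$ with $\ker(j^*)$. Note that $C(Y,Y)=C(Y)$.

For a morphism of pairs $f$ we have $f^{-1}(U)\subseteq Y'\setminus Z'$. By base change, $f^*$ descends to the quotients, and $(Y,Z)\mapsto C(Y,Z)$ becomes a functor. The identification with $\ker(j^*)$ is natural for morphisms satisfying $Z'=f^{-1}(Z)$. Since kernels commute with limits, $W\mapsto C(W,Z\cap W)$ is a Zariski sheaf on $Y$.
\end{cns}

\begin{thrm}
\label{thm:kashiwara}
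Let $C$ be a conservative, stable and $\A^1$-invariant plain formalism. Let $f\colon(Y',Z')\to(Y,Z)$ be a tight morphism such that $Y'\to Y$ is a morphism in $\Sm_X$ for some $X\in S$. Then $f^*\colon C(Y,Z)\to C(Y',Z')$ is an equivalence.
\end{thrm}

We keep these hypotheses on $C$ for the rest of the subsection, and begin with two special cases.

\begin{lem}
\label{lem:etale}
If $f$ is tight and \'etale, then $f^*\colon C(Y,Z)\to C(Y',Z')$ is an equivalence.
\end{lem}
\begin{proof}
If $Z'=f^{-1}(Z)$, then $f$ is part of a Nisnevich square, and the claim follows from Proposition~\ref{prop:descent}(a) by passing to kernels. In general, $Z'$ is the image of a section of the \'etale morphism $f^{-1}(Z)\to Z$, so it is open and closed in $f^{-1}(Z)$. Let $Y''\subseteq Y'$ be the complement of $f^{-1}(Z)\setminus Z'$. The first case applies to $(Y'',Z')\to(Y',Z')$ and to $(Y'',Z')\to(Y,Z)$.
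\end{proof}

\begin{lem}
\label{lem:affine}
Let $E=\A^n_Y$, with projection $r$ and zero section $s$. Then $r^*\colon C(Y,Z)\to C(E,s(Z))$ is an equivalence.
\end{lem}
\begin{proof}
We have $s^*r^*\simeq\id$, so it suffices to show that $r^*s^*$ induces a functor equivalent to the identity on $C(E,s(Z))$.

Let $q,\mu\colon\A^1\times E\to E$ be the projection and the scalar multiplication, and let $\sigma_0,\sigma_1$ be the sections of $q$ at $0$ and $1$. Applying $\sigma_t^*$ to the unit $\id\to q^*q_\sharp$ gives a transformation $\sigma_t^*\to q_\sharp$. Since $\mu\sigma_0=sr$ and $\mu\sigma_1=\id$, we obtain maps
\begin{equation}
\label{eq:zigzag}
r^*s^*N\longrightarrow q_\sharp\mu^*N\longleftarrow N,
\end{equation}
natural in $N\in C(E)$.

The restriction of $\mu$ to $\A^1\times s(Y)$ is $s\circ\pi$. By base change, $s^*$ therefore takes the two maps in~\eqref{eq:zigzag} to the maps $s^*N\to\pi_\sharp\pi^*s^*N$ induced by the sections $0$ and $1$ of $\pi$. These are sections of the counit, hence equivalences by $\A^1$-invariance. So the cofiber $K$ of either map in~\eqref{eq:zigzag} satisfies $s^*K=0$.

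Let $j$ be the complement of $s(Y)$. The counit $j_\sharp j^*K\to K$ becomes an equivalence under $s^*$ and under $j^*$, so it is an equivalence by conservativity. Hence $K$ vanishes in $C(E,s(Z))$, and both maps in~\eqref{eq:zigzag} become equivalences there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kashiwara}]
We first check that the statement is local on $Z$, which we identify with $Z'$. Given an open subscheme $Z_0\subseteq Z$, choose open subschemes $W\subseteq Y$ and $W'\subseteq f^{-1}(W)$ with $W\cap Z=Z_0=W'\cap Z'$. Call $Z_0$ \emph{good} if $C(W,Z_0)\to C(W',Z_0)$ is an equivalence. By Lemma~\ref{lem:etale}, this does not depend on the choices. If $Z_1$, $Z_2$ and $Z_1\cap Z_2$ are good, then so is $Z_1\cup Z_2$, by the sheaf property in Construction~\ref{cns:supports}. It is therefore enough to show that all sufficiently small open subschemes of $Z$ are good.

Suppose that $f$ is smooth. Then $Z'$ is the image of a section of the smooth morphism $f^{-1}(Z)\to Z$, so its conormal sheaf in $f^{-1}(Z)$ is $\Omega_{Y'/Y}|_{Z'}$. Near any point of $Z'$ we can thus find functions $x_1,\dots,x_n$ on $Y'$ which vanish on $Z'$ and whose differentials form a basis of $\Omega_{Y'/Y}$. After shrinking, they factor $f$ as a tight \'etale morphism $(Y',Z')\to(\A^n_Y,s(Z))$ followed by the projection. We conclude by Lemmas~\ref{lem:etale} and~\ref{lem:affine}.

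In general we may assume that $Z$ is quasi-affine, hence separated over $X$. Then $Z'\to Y'\times_XY$ is a closed immersion. Both projections out of the pair $(Y'\times_XY,Z')$ are smooth and tight, so they induce equivalences. The graph of $f$ is a section of the first projection, so it induces an equivalence too. Its composite with the second projection is $f$.
\end{proof}

\begin{cor}
Let $X\in S$, and let $i\colon Z\to Y$ be a closed immersion in $\Sm_X$ with open complement $j$. Then $i^*$ has a fully faithful right adjoint with essential image $\ker(j^*)$. In particular, this holds in every conservative $\PP^1$-stable plain formalism.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:kashiwara} to $(Z,Z)\to(Y,Z)$. It shows that $i^*$ is the composite of $Q$ with an equivalence. The last statement follows from Theorem~\ref{thm:homotopy}.
\end{proof}

\subsection{Coefficient systems}

We restate~\cite[Definitions~7.5 and~7.7]{DG} in our terminology, and for our more general base.

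\begin{defn}
\label{defn:cosy}
A \emph{cocomplete coefficient system} is a stable pullback formalism $C$ over $\Sch_B$ such that:
\begin{enumerate}[(i)]
\item each $f^*$ has a right adjoint $f_*$, and each $C(X)$ is closed monoidal;
\item for each closed immersion $i\colon Z\to X$ with complement $j$, the functor $i_*$ is an equivalence from $C(Z)$ onto $\ker(j^*)$;
\item $C$ is $\A^1$-invariant;
\item for the zero section $s\colon X\to\A^1_X$, the functor $\pi_\sharp s_*$ is an equivalence.
\end{enumerate}
These span a full subcategory $\CoSy^{\mathrm{c}}_B$ of the pullback formalisms. The presentable ones span $\CoSy^{\mathrm{pr}}_B$; for them~(i) is automatic.
\end{defn}

\begin{prop}
\label{prop:cosy}
A pullback formalism over $\Sch_B$ is a cocomplete coefficient system if and only if it is conservative, $\PP^1$-stable, and satisfies \textup{(i)} and \textup{(ii)}.
\end{prop}
\begin{proof}
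A stable formalism satisfying~(ii) is conservative. Indeed, the case $X=\emptyset$ gives $C(\emptyset)=0$, and an object killed by $j^*$ and by $i^*$ is zero. Conversely, a conservative $\PP^1$-stable formalism is stable and satisfies~(iii), by Theorem~\ref{thm:homotopy}.

We may therefore assume that $C$ is conservative and stable and satisfies (i)--(iii). Then there are natural equivalences
\[
L\odot M\simeq\bigl(\PP^1/(\PP^1\setminus0)\bigr)\odot M\simeq(\A^1/\Gm)\odot M\simeq\pi_\sharp s_*s^*\pi^*M\simeq\pi_\sharp s_*M.
\]
The first comes from~(iii), the second from Proposition~\ref{prop:descent}(b), and the third from~(ii). So~(iv) is equivalent to $\PP^1$-stability.
\end{proof}

\section{Extension to singular schemes}
\label{sec:extension}

Theorem~\ref{thm:kashiwara} suggests that, for smooth $Y$, the $\infty$-category $C(Y,Z)$ depends only on $Z$. In this section we make this precise and obtain the following result.

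\begin{thrm}
\label{thm:extension}
Restriction to smooth $B$-schemes is an equivalence
\[
\CoSy^{\mathrm{pr}}_B\xrightarrow{\ \sim\ }\PBpr(\Sm_B).
\]
Moreover, the inclusion $\CoSy^{\mathrm{pr}}_B\subseteq\PBpr(\Sch_B)$ has a right adjoint, whose counit is an equivalence on every smooth $B$-scheme.
\end{thrm}

\begin{conv}
We use the following notation:
\begin{itemize}
\item $\cQ$, the category of pairs $(Y,Z)$ with $Y$ smooth and separated over $B$;
\item $\cE\subseteq\Sch_B$, the full subcategory of \emph{embeddable} schemes, that is, of those $Z$ which occur in such a pair;
\item $u\colon\cQ\to\cE$, the functor $(Y,Z)\mapsto Z$.
\end{itemize}
\end{conv}

\begin{lem}
\label{lem:localization}
The functor $u$ exhibits $\cE$ as the $\infty$-categorical localization of $\cQ$ at the tight morphisms.
\end{lem}
\begin{proof}
We use Hinich's criterion~\cite[1.3.6]{Hinich}: a functor $u\colon\cQ\to\cE$ of ordinary categories is a localization at the morphisms it inverts, provided that all fibers of the functors $\Fun([n],\cQ)\to\Fun([n],\cE)$ are weakly contractible.

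Given $Z_0\to\dots\to Z_n$ in $\cE$, choose pairs $(W_a,Z_a)\in\cQ$ and put $Y_a=W_a\times_B\dots\times_BW_n$. The maps $Z_a\to Y_a$ are closed immersions, because the factors are separated over $B$. Together with the projections $Y_a\to Y_{a+1}$, they lift the given chain. So the fiber is nonempty. It has binary products, formed over $B$, and is therefore weakly contractible.
\end{proof}

\begin{cns}
\label{cns:plus}
Let $C\in\PBpr(\Sm_B)$. By the projection formula, the image of $j_\sharp$ in Construction~\ref{cns:supports} is a tensor ideal. Hence $(Y,Z)\mapsto C(Y,Z)$ is a functor $\cQ\op\to\CAlg(\PrL)$, and it depends functorially on $C$. It inverts tight morphisms by Theorems~\ref{thm:homotopy} and~\ref{thm:kashiwara}. By Lemma~\ref{lem:localization} it descends to a functor $C^+$ on $\cE\op$, so that
\[
C^+(Z)\simeq C(Y,Z).
\]
Every open subscheme of $Z$ is the trace of an open subscheme of $Y$, so $C^+$ is a Zariski sheaf.

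The category $\cE$ is closed under passage to open subschemes, and each object of $\Sch_B$ has a finite open cover by objects of $\cE$. By the comparison lemma~\cite[Lemma~C.3]{Hoyois}, restriction identifies Zariski sheaves on $\Sch_B$ with Zariski sheaves on $\cE$. We may thus regard $C^+$ as a Zariski sheaf on $\Sch_B$, with stable values.

The same lemma applies to the separated schemes in $\Sm_B$. So the functor $Y\mapsto(Y,Y)$ gives a natural equivalence $C^+|_{\Sm_B}\simeq C$. For $C'\in\PBpr(\Sch_B)$, the morphisms of pairs $(Z,Z)\to(Y,Z)$ give a transformation
\[
\epsilon_{C'}\colon(C'|_{\Sm_B})^+\to C',
\]
natural in $C'$. It is an equivalence on $\Sm_B$. If $C'$ is a coefficient system, it is an equivalence everywhere, by Definition~\ref{defn:cosy}(ii).
\end{cns}

\begin{lem}
\label{lem:plus-pb}
The functor $C^+$ is a pullback formalism. If $\phi$ is a morphism in $\PBpr(\Sm_B)$, then $\phi^+$ is a morphism of pullback formalisms. So is each $\epsilon_{C'}$.
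\end{lem}
\begin{proof}
Let $\psi$ be one of the transformations $\phi^+$ or $\epsilon_{C'}$. We must show that every smooth morphism is \emph{adjointable} with respect to $\psi$, in the sense of Appendix~\ref{app:local}. Taking $\phi=\id$ gives the first claim.

Call $p\colon Z'\to Z$ \emph{liftable} if it is induced by a morphism $\tilde p\colon(Y',Z')\to(Y,Z)$ in $\cQ$ such that $\tilde p$ is smooth and $Z'=\tilde p^{-1}(Z)$. In this case $\tilde p$ maps $Y'\setminus Z'$ into $Y\setminus Z$. Hence both $\tilde p^*$ and $\tilde p_\sharp$ descend to the quotients, and the adjunction descends to an adjunction $p_\sharp\dashv p^*$.

Let $T'\to T\to Z$ be morphisms in $\cE$. As in the proof of Lemma~\ref{lem:localization}, they lift to a chain in $\cQ$ ending in the given pair $(Y,Z)$. The base changes of $\tilde p$ along this chain lift the base changes $p_T$ and $p_{T'}$ of $p$. The quotient functors are essentially surjective and symmetric monoidal, and they commute with pullbacks and with the left adjoints just constructed. So base change along $T'\to T$, the projection formula, and compatibility with $\phi^+$ follow from the same properties over $\Sm_B$. The composite of $\epsilon_{C'}$ with a quotient functor is pullback along a closed immersion, so compatibility with $\epsilon_{C'}$ follows from base change in $C'$. By Lemma~\ref{lem:local}(a), liftable morphisms are adjointable.

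The base change of an open immersion to an embeddable scheme is liftable. By Lemma~\ref{lem:local}(a) again, open immersions are adjointable.

Finally, a smooth scheme over a closed subscheme of $Y$ extends, locally on the source, to a smooth $Y$-scheme~\cite[Proposition~18.1.1]{EGA}. So each smooth morphism in $\Sch_B$ is, locally on its source, a liftable morphism followed by an open immersion. We conclude by Lemma~\ref{lem:local}(b).
\end{proof}

\begin{lem}
\label{lem:plus-cosy}
The pullback formalism $C^+$ is a coefficient system.
\end{lem}
\begin{proof}
Let $Z\subseteq X$ be a closed subscheme. By Construction~\ref{cns:supports}, axiom~(ii) holds once $C^+(X,Z)\to C^+(Z)$ is an equivalence. Both sides are Zariski sheaves on $X$, so we may assume that $X$ is part of a pair $(Y,X)\in\cQ$. The open immersion $X\setminus Z\to X$ is lifted by $Y\setminus Z\to Y$. Hence $C^+(X,Z)$ is the quotient of $C(Y,X)$ by the image of $C(Y\setminus Z)$. This quotient is $C(Y,Z)\simeq C^+(Z)$, as required.

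Being stable and satisfying~(ii), $C^+$ is conservative. It is $\PP^1$-stable because $[L]$ is invertible in $C^+(B)\simeq C(B)$. Now apply Proposition~\ref{prop:cosy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Restriction is well defined by Proposition~\ref{prop:cosy}. By Lemmas~\ref{lem:plus-pb} and~\ref{lem:plus-cosy}, $C\mapsto C^+$ is a functor in the opposite direction, and Construction~\ref{cns:plus} shows that the two are mutually inverse.

The endofunctor $R=(-|_{\Sm_B})^+$ of $\PBpr(\Sch_B)$ has essential image $\CoSy^{\mathrm{pr}}_B$. Both $\epsilon_{RC'}$ and $R(\epsilon_{C'})$ are equivalences for every $C'$. By the dual of~\cite[Proposition~5.2.7.4]{HTT}, $R$ is right adjoint to the inclusion, with counit $\epsilon$.
\end{proof}

\section{Stable motivic homotopy theory}
\label{sec:SH}

We can now prove the universal properties announced in the introduction, and then examine their hypotheses.

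\subsection{Main result}

Let $\cH(X)$ be the localization of $\cP(X)$ consisting of the $\A^1$-invariant Nisnevich sheaves, and let $\SH(X)=\cH(X)[L^{-1}]$. We use the following known results.
\begin{enumerate}[(F1)]
\item The functors $\cP\to\cH\to\SH$ are morphisms of pullback formalisms over $\Sch_B$. Moreover, $\SH$ is initial among the $\PP^1$-stable, $\A^1$-invariant pullback formalisms which satisfy non-effective Nisnevich descent, meaning that the descent functor of each Nisnevich cover is fully faithful. This is~\cite[Theorem~7.3]{DG}, applied to the projections $\pi$, the \v{C}ech nerves of Nisnevich covers, and the object $L$. That theorem has no noetherian hypothesis.
\item $\SH$ is a coefficient system. See~\cite{MV} and~\cite[\S\,4.5]{Ayoub}, and~\cite[Appendix~C]{Hoyois} for general bases.
\item $\SH(X)$ is the colimit in $\PrL$ of the sequence $\cH(X)\to\cH(X)\to\cdots$ whose transition functors are $L\wedge-$, naturally in $X$. The functor from the $n$th term is $[L]^{-n}\otimes\Sigma^\infty(-)$. See~\cite[Corollary~2.22 and \S\,2.4]{Robalo} and~\cite[\S\,6.3]{DG}.
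\end{enumerate}

\begin{thrm}
\label{thm:initial}
$\SH$ is an initial object of $\PB(\Sch_B)$.
\end{thrm}
\begin{proof}
By Proposition~\ref{prop:descent} and Theorem~\ref{thm:homotopy}, $\PB(\Sch_B)$ is a full subcategory of the $\infty$-category in~(F1). It contains $\SH$, by~(F2) and Proposition~\ref{prop:cosy}.
\end{proof}

Together with Theorem~\ref{thm:extension}, this shows that the restriction of $\SH$ is initial in $\PBpr(\Sm_B)$. Here is the version without tensor products.

\begin{thrm}
\label{thm:free}
Let $S$ be as in Convention~\ref{conv:S}, and let $C$ be a conservative $\PP^1$-stable plain formalism over $S$. Then evaluation at the sphere spectrum is an equivalence
\[
\Fun^\sharp(\SH,C)\xrightarrow{\ \sim\ }C(B).
\]
\end{thrm}
\begin{proof}
Every morphism $\cP\to C$ has the form $-\odot M$. By Proposition~\ref{prop:descent}(b) and Theorem~\ref{thm:homotopy}, it factors through the localization $\cH$. The induced transformation commutes with $p_\sharp$, since $\cP\to\cH$ is an essentially surjective morphism. Hence
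\[
\Fun^\sharp(\cH,C)\simeq\Fun^\sharp(\cP,C)\simeq C(B).
\]
Under this equivalence, precomposition with the endomorphism $L\wedge-$ of $\cH$ corresponds to $L\odot-$. It is therefore an equivalence.

The $\infty$-category $\cH(X)$ is compactly generated, and $L\wedge-$ preserves compact objects. So the colimit in~(F3) is the Ind-completion of the colimit of the subcategories of compact objects. In particular, it has its universal property with respect to all cocomplete $\infty$-categories, presentable or not.

The functors $[L]^{-n}\otimes\Sigma^\infty(-)$ are morphisms of plain formalisms, and their images generate $\SH(X)$ under colimits. Thus a colimit-preserving transformation $\SH\to C$ commutes with $p_\sharp$ if and only if its composites with these functors do. It follows that $\Fun^\sharp(\SH,C)$ is the limit of a tower of copies of $\Fun^\sharp(\cH,C)$ along precomposition with $L\wedge-$. We have just seen that this is a tower of equivalences.
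\end{proof}

\subsection{Sharpness}
\label{sec:sharp}

A pullback formalism which receives a morphism from $\SH$ satisfies $[\A^1_+]\simeq\one$ and is $\A^1$-invariant. So the conclusion of Theorem~\ref{thm:initial} fails for the first three examples below.

\begin{exa}[Conservativity is needed]
Let $B=\Spec(\Z)$. The motivic spectra of~\cite{AHI} form a stable and $\PP^1$-stable pullback formalism $\mathrm{MS}$ which is not $\A^1$-invariant. Our proof shows where conservativity breaks down. If the map $\kappa$ of~\eqref{eq:kappa} became invertible in $\mathrm{MS}$, the arguments of Lemmas~\ref{lem:family} and~\ref{lem:rigid} would give $[A]=0$. Hence the cofiber of $[\kappa]$ is a nonzero object of $\mathrm{MS}(\PP^1)$ whose restrictions to $\Gm$ and to $\{0,\infty\}$ vanish.
\end{exa}

\begin{exa}[$\mathrm{T}$-stability is not enough]
Let $\Spec(k)\to B$ be a field-valued point, and let $C(X)$ be the $\infty$-category of families of spectra indexed by the set $X(k)$. The functors $p_\sharp$ and $f_*$ are sums and products along the fibers. Base change holds because $X\mapsto X(k)$ preserves fiber products. Localization holds because $X(k)=Z(k)\sqcup(X\setminus Z)(k)$, and $\pi_\sharp s_*\simeq\id$.

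So $C$ satisfies every condition of Definition~\ref{defn:cosy} except~(iii). Here $[\A^1_+]$ is a sum of spheres indexed by $k$.
\end{exa}

\begin{exa}[Cocompleteness is needed]
Let $B=\Spec(k)$ for a field $k$, and let $\mathcal{L}X$ be the derived self-intersection of the diagonal of $X$. Let $C(X)$ be the \emph{opposite} of the $\infty$-category of homologically bounded below quasi-coherent complexes on $\mathcal{L}X$. The functor $\mathcal{L}$ preserves base changes of smooth morphisms, as these are Tor-independent. Quasi-coherent pushforward preserves bounded below complexes and satisfies base change and the projection formula~\cite[\S\,3.4.2]{SAG}. It thus provides functors $p_\sharp$ which make $C$ a pullback formalism in the sense of~\cite[Definition~2.11]{DG}. Its values are stable but not cocomplete.

A nonzero bounded below complex on $\mathcal{L}X$ has nonzero pullback to $X$, as one sees from its lowest homotopy sheaf. Since $X$ is noetherian, it then has a nonzero derived fiber at some point. So $C$ is conservative. The object $[V_+]$ is the Hochschild homology of $V$ over $k$. For $V=\PP^1$ this is $k\oplus k$, so $[L]$ is invertible. For $V=\A^1$ it is infinite-dimensional, so $C$ is not $\A^1$-invariant.
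\end{exa}

The last example shows that $\PB(\Sch_B)$ can be strictly larger than $\CoSy^{\mathrm{c}}_B$, and that $\Sm_B$ cannot be replaced by $\Sch_B$ in the equivalence of Theorem~\ref{thm:extension}.

\begin{exa}[Localization can fail]
\label{exa:singular}
Let $B=\Spec(\Z)$, and let $X^{\mathrm{fl}}\subseteq X$ be the closed subscheme defined by the ideal of torsion sections. This is functorial in $X$ and commutes with smooth base change. Hence $X\mapsto\SH(X^{\mathrm{fl}})$ is a pullback formalism which receives a morphism from $\SH$. By~\cite[Corollary~4.7.4.18]{HA},
\[
C(X)=\SH(X)\times_{\SH(X^{\mathrm{fl}})}\SH(X)
\]
is a presentable pullback formalism. It is conservative, since $C\to\SH\times\SH$ detects equivalences. It is $\PP^1$-stable, since it receives the diagonal morphism from $\SH$.

For a closed point $i\colon Z\to B$ we have $C(B)\simeq\SH(B)$ and $C(Z)\simeq\SH(Z)\times\SH(Z)$. The functor $i^*$ factors through the diagonal, so it is not essentially surjective. Thus axiom~(ii) fails.
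\end{exa}

\appendix
\section{Adjointability}

This appendix supplies the two categorical arguments postponed above. Both are standard in nature.

\subsection{The free plain formalism}
\label{app:free}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
The $\infty$-category of natural transformations between two diagrams of $\infty$-categories is an end of functor $\infty$-categories. It is also the $\infty$-category of Cartesian functors between the associated Cartesian fibrations~\cite[\S\,6]{GHN}.

By the first description and the universal property of pointed presheaves, restriction along $V\mapsto V_+$ identifies colimit-preserving transformations $\cP\to C$ with transformations $\Sm_{(-)}\to C$. Compatibility with $p_\sharp$ can be tested on the objects $V_+$, as these generate under colimits.

Let $q\colon\mathcal{C}\to S$ be the Cartesian fibration classified by $C$. The existence of $p_\sharp$ means that smooth morphisms have $q$-coCartesian lifts. The fibration classified by $\Sm_{(-)}$ is the target functor $\mathcal{A}\to S$, where $\mathcal{A}\subseteq\Fun(\Delta^1,S)$ is spanned by the smooth morphisms. So $\Fun^\sharp(\cP,C)$ is the $\infty$-category of functors $F\colon\mathcal{A}\to\mathcal{C}$ over $S$ which preserve
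\begin{enumerate}[(a)]
\item Cartesian edges, and
\item coCartesian edges lying over smooth morphisms.
\end{enumerate}

The edges in~(b) are those of the form $(V\to X')\to(V\to X)$. By cancellation for coCartesian edges, (b) holds if and only if $F$ takes each edge $\id_V\to(V\to X)$ to a coCartesian edge.

The functor $\delta\colon S\to\mathcal{A}$, $V\mapsto\id_V$, is fully faithful, and the edge $\id_V\to(V\to X)$ is a final object of $S\times_{\mathcal{A}}\mathcal{A}_{/(V\to X)}$. Hence (b) says that $F$ is a $q$-left Kan extension of $F\delta$, and every section of $q$ admits such an extension. By~\cite[Proposition~4.3.2.15]{HTT}, $F\mapsto F\delta$ is an equivalence from the functors satisfying~(b) to the sections of $q$.

If $F$ also satisfies~(a), then the section $F\delta$ is Cartesian. The converse follows from base change in $C$, since $F(p\colon V\to X)\simeq p_\sharp F(\id_V)$. Finally, as $B$ is a final object of $S$, evaluation at $B$ identifies Cartesian sections with $C(B)$.
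\end{proof}

\subsection{Locality}
\label{app:local}

Let $\psi\colon C_1\to C_2$ be a transformation of Zariski sheaves on $\Sch_B$ with values in $\CAlg(\PrL)$. Let $p\colon X'\to X$ be a morphism and $\cT\subseteq\Sch_X$ a full subcategory. We say that $p$ is \emph{adjointable over $\cT$} if, for each $T\in\cT$, pullback along the base change $p_T$ has left adjoints in $C_1$ and in $C_2$, and these satisfy the projection formula, commute with $\psi$, and commute with pullback along the morphisms of $\cT$. For $\cT=\Sch_X$ we simply say that $p$ is \emph{adjointable}. Adjointable morphisms are stable under composition and base change.

\begin{lem}
\label{lem:local}
The morphism $p$ is adjointable in each of the following cases.
\begin{enumerate}[(a)]
\item It is adjointable over $\cT$, where $\cT$ is closed under passage to open subschemes and each object of $\Sch_X$ has an open cover by objects of $\cT$.
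\item All open immersions are adjointable, and $X'$ has an open cover such that the restriction of $p$ to each member is adjointable.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $T\in\Sch_X$, let $R_T$ be the poset of its open subschemes which lie in $\cT$. By descent, $p_T^*$ is the limit of the functors $p_{T_0}^*$ for $T_0\in R_T$. By~\cite[Corollary~4.7.4.18]{HA}, it has a left adjoint which commutes with restriction to each $T_0$.

The invertibility of an exchange transformation can be checked locally. For the projection formula and for $\psi$, we restrict to the members of $R_T$. For pullback along $T'\to T$, we restrict to those members of $R_{T'}$ which map into a member of $R_T$. In each case we obtain an exchange transformation over $\cT$, which is invertible by assumption.

(b) The hypothesis is stable under base change, so the following applies to each $p_T$. We may assume that the cover is finite. Let $j_I\colon X'_I\to X'$ be the intersection of a nonempty set $I$ of its members. Each $pj_I$ is adjointable, being a composite of adjointable morphisms. By descent,
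\[
\Map(M,p^*N)\simeq\lim_I\Map\bigl(j_I^*M,(pj_I)^*N\bigr)\simeq\Map\Bigl(\colim_I\,(pj_I)_\sharp j_I^*M,\,N\Bigr).
\]
So $p_\sharp$ exists. The same computation for the identity of $X'$ gives $M\simeq\colim_I(j_I)_\sharp j_I^*M$.

All exchange transformations for $p_\sharp$ are transformations between colimit-preserving functors. It therefore suffices to test them on objects of the form $(j_I)_\sharp M'$. There they are invertible by two-out-of-three, because the exchange transformations for $j_I$ and for $pj_I$ are invertible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHI} T.~Annala, M.~Hoyois and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem{Aoki} K.~Aoki, \emph{Berkovich $2$-motives and normed ring stacks}, arXiv:2603.01877.

\bibitem{AHW} A.~Asok, M.~Hoyois and M.~Wendt, \emph{Affine representability results in $\A^1$-homotopy theory, I: vector bundles}, Duke Math. J. \textbf{166} (2017).

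\bibitem{Ayoub} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique, I et II}, Ast\'erisque \textbf{314}, \textbf{315} (2007).

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem{DK} A.~Dauser and J.~Kuijper, \emph{Uniqueness of six-functor formalisms}, arXiv:2412.15780.

\bibitem{DG} B.~Drew and M.~Gallauer, \emph{The universal six-functor formalism}, Ann. K-Theory \textbf{7} (2022), 599--649; arXiv:2009.13610.

\bibitem{Gallauer} M.~Gallauer, \emph{An introduction to six-functor formalisms}, in: Motivic Geometry, Open Book Series \textbf{6} (2025); arXiv:2112.10456.

\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017).

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

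\bibitem{Hinich} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016).

\bibitem{Hoyois} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem{Huang} C.~Huang, \emph{Low-rank geometric criteria for the six operations in motivic homotopy theory}, arXiv:2612.45259.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies \textbf{170}, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{Magen1} R.~Magen, \emph{Universal properties and constructions of pullback formalisms in terms of invariance and stability}, arXiv:2510.17702.

\bibitem{Magen2} R.~Magen, \emph{Geometric criteria for 6-functor formalisms in the setting of pullback formalisms}, arXiv:2511.09371.

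\bibitem{MW} L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher category theory}, High. Struct. \textbf{8} (2024).

\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem{Robalo} M.~Robalo, \emph{K-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015).

\bibitem{Vorst} T.~Vorst, \emph{Localization of the K-theory of polynomial extensions}, Math. Ann. \textbf{244} (1979).

\bibitem{Zhang} R.~Zhang, \emph{Grothendieck's six-functor formalism for non-$\A^1$-invariant motivic theory}, arXiv:2612.38029.

\end{thebibliography}

\end{document}
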